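# Nonautonomous rogons on chirped backgrounds: exact solutions of every order and their height law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact rogue waves (rogons) are constructed on the chirped backgrounds of the integrable nonlinear Schrödinger equation with variable dispersion, potential, nonlinearity and gain. These are all the backgrounds of uniform intensity that the usual plane-wave construction misses. The solutions exist in every order $N$, are given by parabolic cylinder functions, and are localized in space and time. Their amplification never exceeds $2N+1$, by a new inequality valid on any bounded background. At every fixed nonzero chirp the largest amplification grows like $\sqrt N$. As the chirp vanishes, the rational rogue waves of all orders are recovered and the bound $2N+1$ becomes sharp. Distant rogons superpose without changing shape.

*Key words:* NLS equation with variable coefficients; Chirped background; Darboux transformation; Parabolic cylinder functions; Rogue waves

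*PACS:* 05.45.Yv; 42.65.-k; 03.75.Lm

---

Rogue waves (RWs) in deep water, optical fibres and attractive condensates are commonly modelled by the focusing nonlinear Schrödinger (NLS) equation

$$
iq_T+\tfrac12 q_{XX}+|q|^2q=0. \tag{1}
$$

Its plane wave carries the Peregrine solution [1] and a hierarchy of rational RWs [2], now known explicitly in every order [3–6]. The fundamental member of order $N$ reaches $2N+1$ times the background amplitude [7]. RWs have also been built on periodic backgrounds [8].

Yan [9] transferred the first two rational solutions to the equation

$$
i\psi_t+\frac{\beta(t)}2\psi_{xx}+v(x,t)\psi+g(t)|\psi|^2\psi=i\gamma(t)\psi \tag{2}
$$

and called them nonautonomous rogons. The same substitution applies in any order, and it has been extended to other models [10,11]. In these works the background is the image of a plane wave. For given coefficients this selects one chirp, although a one-parameter family of chirps is compatible with uniform intensity. Moreover, in several standard models the transformed time covers only a half-line, so the transferred RW fails to return to its background at one end.

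We know of no exact RW on the remaining backgrounds, and this Letter constructs them. These backgrounds, denoted $\psi_0$, are the images of

$$
q_0=\frac{a}{\sqrt T}\,e^{i\Theta},\qquad \Theta=\frac{X^2}{2T}+a^2\ln\frac{T}{a^2},\qquad T>0,\quad a>0, \tag{3}
$$

a self-similar wave familiar from the theory of vortex filaments [12]. Its dimensionless chirp is $\Theta_{XX}/|q_0|^2=1/a^2$. We prove four results.

**(A) Existence and localization.** For every $a>0$, $N\ge1$ and $\lambda_1,\dots,\lambda_N$ in the upper half-plane $\mathbb C_+$, formula (12) below gives a smooth solution $\psi_N=\psi_0u$ of Eq. (2). The function $u$ has a zero, and $|u|\to1$ uniformly as $(X,T)$ leaves compact subsets of the half-plane $T>0$.

**(B) Height.** Let $H_N(a)$ be the supremum of $|u|$ over all these solutions of order $N$. Then

$$
H_N(a)\le\min\Big\{2N+1,\ \sqrt{1+Na^{-2}e^{\pi a^2}}\Big\},\qquad
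\liminf_{N\to\infty}\frac{H_N(a)}{\sqrt N}>0,\qquad
\lim_{a\to\infty}H_N(a)=2N+1. \tag{4}
$$

**(C) Rational limit.** Every order-$N$ member of the rational hierarchy is a locally uniform limit of order-$N$ rogons as $a\to\infty$.

**(D) Superposition.** Given $a$, $N$ and $\epsilon>0$, there is $d_0$ with the following property. Split the $\lambda_j$ into groups whose mutual hyperbolic distances in $\mathbb C_+$ are at least $d_0$, and let $u_l$ be the rogon built from the $l$-th group. Then $|u-\prod_lu_l|\le\epsilon$ for all $X$ and all $T>0$.

*Similarity transformation and uniform backgrounds*— Let the coefficients be real and smooth, with $\beta g>0$. Put $B=\exp\int\gamma\,dt$ and $R=\beta/(gB^2)$, and assume the integrability condition [13]

$$
v=v_2(t)x^2+v_1(t)x+v_0(t),\qquad (R_t/\beta)_t=2v_2R. \tag{5}
$$

This is the class treated in [9], where the inverse width $\alpha$ is a constant multiple of $1/R$. Determine $\delta(t)$ and $\varphi_0(t)$ from $(R^2\delta_t/\beta)_t=-Rv_1$ and $\varphi_{0,t}=v_0-R^2\delta_t^2/(2\beta)$. Then

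$$
\psi=\frac{B}{\sqrt R}\,e^{i\varphi}q(X,T),\qquad X=\frac xR+\delta,\qquad T=\int\frac{\beta}{R^2}\,dt,\qquad
\varphi=\frac{R_t}{2\beta R}x^2-\frac{R\delta_t}{\beta}x+\varphi_0 \tag{6}
$$

turns Eq. (2) into Eq. (1).

A nonzero solution with $x$-independent intensity corresponds to $q=\rho(T)e^{i\theta}$ with

$$
\rho_T/\rho=-\tfrac12\theta_{XX},\qquad \theta_T+\tfrac12\theta_X^2=\rho^2 .
$$

Hence $\theta$ is quadratic in $X$, and its leading coefficient obeys $\theta_{2,T}=-2\theta_2^2$. The solution $\theta_2=0$ gives the plane waves. Every other solution, $\theta_2=1/[2(T-T_0)]$, gives (3), up to translations, a constant phase and the reflection $q\mapsto\bar q(X,-T)$. Thus (3) accounts for all the remaining uniform backgrounds.

*Nonautonomous rogons of order $N$*— Equation (1) has the Lax pair

$$
\phi_X=(-i\lambda\sigma_3+Q)\phi,\qquad
\phi_T=\big[-i\lambda^2\sigma_3+\lambda Q+\tfrac i2\sigma_3(Q_X-Q^2)\big]\phi,\qquad
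Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}. \tag{7}
$$

We use the $N$-fold Darboux transformation in the following standard form [3,5,14]. Let $\phi=(\phi_1,\phi_2)^{\mathsf T}$ solve (7) and be holomorphic and nonzero near $\lambda_1,\dots,\lambda_N\in\mathbb C_+$. Let $\Lambda$ be upper bidiagonal, with the $\lambda_j$ on the diagonal and ones above it, and let $\mathbf c=(1,0,\dots,0)$. Let $\Phi$ be the $2\times N$ matrix with rows $\mathbf f=\mathbf c\,\phi_1(\Lambda)$ and $\mathbf h=\mathbf c\,\phi_2(\Lambda)$. Its columns are the divided differences of $\phi$. Then

$$
q_N=q+2\,\mathbf fM^{-1}\mathbf h^\dagger,\qquad\text{where}\quad
\mathcal L(M):=i(\Lambda^\dagger M-M\Lambda)=\Phi^\dagger\Phi, \tag{8}
$$

solves Eq. (1).

The matrix $M=\int_0^\infty e^{-is\Lambda^\dagger}\Phi^\dagger\Phi\,e^{is\Lambda}ds$ is positive definite. Otherwise $\ker\Phi$ would contain an eigenvector $y$ of $\Lambda$, whereas $\Phi y=(\mathbf cy)\phi(\lambda_j)\ne0$. Hence $q_N$ is smooth and depends continuously on the $\lambda_j$, even when they coalesce.

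Formula (8) is invariant under $(\Phi,\Lambda,M)\mapsto(\Phi S,S^{-1}\Lambda S,S^\dagger MS)$. We may therefore multiply $\phi$ by a nonvanishing holomorphic scalar, and diagonalize $\Lambda$ when the $\lambda_j$ are distinct. In that case the transformation is a composition of one-fold steps, taken in any order. Finally, the trace of $M^{-1}\mathcal L(M)$ gives

$$
\mathbf fM^{-1}\mathbf f^\dagger+\mathbf hM^{-1}\mathbf h^\dagger=2\sum_j\operatorname{Im}\lambda_j. \tag{9}
$$

For $q=q_0$, put $\phi=e^{i\Theta\sigma_3/2}\xi$ and $z=(X+2\lambda T)/\sqrt T$. The pair (7) becomes $\xi_X=z_X\mathcal A\xi$ and $\xi_T=z_T\mathcal A\xi$. Both equations therefore reduce to

$$
\xi'(z)=\mathcal A(z)\xi(z),\qquad \mathcal A(z)=\begin{pmatrix}-iz/2&a\\-a&iz/2\end{pmatrix}. \tag{10}
$$

This is the parabolic cylinder system that appears in long-time asymptotics [15]. With $\nu=ia^2$ and $\zeta=e^{-i\pi/4}z$, the recurrence relations of $D_\nu$ give the solution

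$$
\xi=\begin{pmatrix}f\\h\end{pmatrix},\qquad f(z)=-ae^{i\pi/4}D_{\nu-1}(\zeta),\qquad h(z)=D_\nu(\zeta). \tag{11}
$$

A second solution is $\xi^-(z)=\big(\overline{h(-\bar z)},\,\overline{f(-\bar z)}\big)^{\mathsf T}$.

Inserting (11) in (8) and (6), we obtain $\psi_N=\psi_0u$ with

$$
u=U(z_1,\dots,z_N)=1+\frac1a\sum_{j,k=1}^Nf(z_j)\,(K^{-1})_{jk}\,\overline{h(z_k)},\qquad
K_{jk}=\frac{\xi(z_j)^\dagger\xi(z_k)}{i(\bar z_j-z_k)},\qquad z_j=\frac{X+2\lambda_jT}{\sqrt T}. \tag{12}
$$

Coincident points are included by continuity.

We need the large-$z$ behaviour of $h$ and of $m=f/h$. Apply the expansions 12.9.1 and 12.9.3 of [16], together with $|\Gamma(1-ia^2)|^2=\pi a^2/\sinh\pi a^2$. Uniformly for $0\le\arg z\le\pi$, they give

$$
h=\zeta^\nu e^{iz^2/4}\big(1+O(z^{-1})\big),\qquad
m=-\frac{ia}z+O(z^{-3})+r\,e^{-i\omega(z)}\big(1+O(z^{-1})\big). \tag{13}
$$

The last term of $m$ is present only for $\arg z\ge3\pi/4$. In it,

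$$
r=\sqrt{e^{2\pi a^2}-1},\qquad \omega(z)=\tfrac12z^2+2a^2\ln(-z)+\omega_0,
$$

with a real constant $\omega_0$. In that sector $|e^{-i\omega}|\le e^{\operatorname{Re}z\operatorname{Im}z}$. Consequently, for each $c>0$,

$$
m(z)=-ia/z+O(z^{-3})\qquad(\operatorname{Im}z\ge c,\ |z|\to\infty). \tag{14}
$$

By (13), $\xi$ decays exponentially as $X\to+\infty$ when $\lambda\in\mathbb C_+$, so it is the Weyl solution. Transforming with a Weyl solution is the idea of the commutation method [17].

*Localization*— From (9) and the Cauchy–Schwarz inequality,

$$
|u-1|\le\frac{2\sqrt T}{a}\sum_j\operatorname{Im}\lambda_j. \tag{15}
$$

This controls $T\to0$. For $T\ge T_1>0$ we claim that

$$
u=\prod_{j=1}^N\frac{X+2\bar\lambda_jT}{X+2\lambda_jT}+O\!\left(\frac{T^2}{(T+|X|)^3}\right). \tag{16}
$$

It suffices to consider large $T+|X|$, so that $\ell=(T+|X|)/\sqrt T$ is large. Fix a closed disc in $\mathbb C_+$ with the $\lambda_j$ in its interior. On it $|z|\asymp\ell$ and (14) applies, so we may replace $\xi$ by $(m,1)^{\mathsf T}$.

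Drop the gauge factor $e^{i\Theta\sigma_3/2}$ and put $\mu=-X/(2T)$. Cauchy's formula gives

$$
\mathbf h=\mathbf c,\qquad
\mathbf f=-\frac{ia}{2\sqrt T}\,\mathbf c(\Lambda-\mu)^{-1}+O(\ell^{-3})=O(\ell^{-1}),\qquad
M=M_0+O(\ell^{-2}).
$$

Here $M_0>0$ is the constant solution of $\mathcal L(M_0)=\mathbf c^\dagger\mathbf c$. Hence

$$
u=1-i\,\mathbf c(\Lambda-\mu)^{-1}M_0^{-1}\mathbf c^\dagger+O(\sqrt T\,\ell^{-3})
=\frac{\det(\Lambda-iM_0^{-1}\mathbf c^\dagger\mathbf c-\mu)}{\det(\Lambda-\mu)}+O(\sqrt T\,\ell^{-3}).
$$

Since $\Lambda-iM_0^{-1}\mathbf c^\dagger\mathbf c=M_0^{-1}\Lambda^\dagger M_0$, this is (16).

The product in (16) has modulus one, so (15) and (16) give the uniform limit in (A). They also show that $u\to1$ as $X\to\pm\infty$, locally uniformly in $T$. The winding number of $X\mapsto u$ is $0$ for small $T$ and $N$ for large $T$, so $u$ must vanish somewhere. This proves (A). The product also determines the $\lambda_j$, so the family has $2N$ independent real parameters.

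*First-order solution and examples*— For $N=1$, formula (12) reads

$$
\psi_1=\psi_0\left[1+\frac{2\operatorname{Im}z_1}{a}\,\frac{m(z_1)}{1+|m(z_1)|^2}\right]. \tag{17}
$$

The choice of the Weyl solution is essential. For a combination $c_1\xi+c_2\xi^-$ with $c_1c_2\neq0$, (13) shows that the ratio of the components goes from $0$ to $\infty$ along each line $T=\text{const}$. At some point of that line $|q_1-q_0|=2\operatorname{Im}\lambda_1$. The result is a soliton that outlives the decaying background.

We give three examples, valid for every $N$. Constant phases are omitted.

i) Take $\beta=g=1$, $v=\kappa^2x^2/2$ and $\gamma=\kappa/2>0$. This is an autonomous condensate in which gain balances the outflow from an expulsive trap. Here $T=e^{2\kappa t}/(2\kappa)$ and

$$
\psi_N=A\,e^{i(\kappa x^2/2+A^2t)}\,U(z_1,\dots,z_N),\qquad
z_j=\sqrt{2\kappa}\,x+\sqrt{2/\kappa}\,\lambda_je^{\kappa t},\qquad a^2=\frac{A^2}{2\kappa}.
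$$

The background intensity is constant, and $\big||\psi_N|-A\big|\le Ce^{-\kappa|t|}$ uniformly in $x$.

ii) Take $\beta=1$, $v=\gamma=0$ and $g=1/t$ for $t>0$. Here $T=-1/t$, and the reflected form of (3) is the ordinary continuous wave. We obtain

$$
\psi_N=a\,e^{ia^2\ln t}\,\overline{U(z_1,\dots,z_N)},\qquad z_j=(x+2\lambda_j)/\sqrt t .
$$

iii) Take the model $\beta=2$, $g=2e^{-t}$, $v=x^2/4$, $\gamma=0$ of [11]. Here $T=-e^{-2t}$ and

$$
\psi_N=a\,e^{t/2}e^{i(2a^2t-x^2/4)}\,\overline{U(z_1,\dots,z_N)},\qquad z_j=x+2\lambda_je^{-t}.
$$

In each case $T$ covers only a half-line. At one end of the time axis, the relative intensity of the solutions in [9,11] therefore tends to a nonuniform profile in $X$. That of $\psi_N$ tends to one at both ends.

*Higher-order solutions and their height*— The known estimate $|q_N-q|\le2\sum_j\operatorname{Im}\lambda_j$ (compare [7,18]) is unbounded in our family. For Weyl solutions it can be replaced by an estimate that is independent of the spectral parameters.

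**Lemma.** *Let $q$ be any continuous potential with $|q|\le A$ on $[X_0,\infty)$. If $\Phi$ is square integrable on this half-line, then at $X_0$*

$$
|q_N-q|\le2NA. \tag{18}
$$

*Proof.* We adapt the balanced realizations used in linear control theory to bound impulse responses [19]. The rows of $\Phi$ satisfy

$$
\mathbf f_X=-i\mathbf f\Lambda+q\mathbf h,\qquad \mathbf h_X=i\mathbf h\Lambda-\bar q\mathbf f .
$$

Thus $\Phi_X$ is square integrable too, and $\Phi\to0$ as $X\to\infty$. Integrating over $[X_0,\infty)$, set

$$
F=\int\mathbf f^\dagger\mathbf f,\qquad G=\int\mathbf h^\dagger\mathbf h,\qquad
W=\int\big(q\,\mathbf f^\dagger\mathbf h+\bar q\,\mathbf h^\dagger\mathbf f\big).
$$

Integration of $(\mathbf f^\dagger\mathbf f)_X$ and $(\mathbf h^\dagger\mathbf h)_X$ gives, at $X_0$,

$$
\mathbf f^\dagger\mathbf f=-\mathcal L(F)-W,\qquad \mathbf h^\dagger\mathbf h=\mathcal L(G)+W .
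$$

The operator $\mathcal L$ is invertible, so $M=G-F$. Since $M>0$ and $F\ge0$, a constant change of basis makes $G=I$ and $F=\operatorname{diag}(s_k^2)$ with $0\le s_k<1$.

In this basis $|W_{kk}|\le2As_k$ by Cauchy–Schwarz. With $d_k=2\operatorname{Im}\Lambda_{kk}$, the diagonal entries of the two identities are

$$
|f_k|^2=-s_k^2d_k-W_{kk},\qquad |h_k|^2=d_k+W_{kk}.
$$

Eliminating $d_k$, we find

$$
2s_k|f_kh_k|\le|f_k|^2+s_k^2|h_k|^2=-(1-s_k^2)W_{kk}\le2As_k(1-s_k^2).
$$

Hence $|f_kh_k|\le A(1-s_k^2)$. This also holds if $s_k=0$, because then $f_k=0$. Therefore

$$
|\mathbf fM^{-1}\mathbf h^\dagger|\le\sum_k\frac{|f_kh_k|}{1-s_k^2}\le NA. \qquad\square
$$

Since $|q_0|$ does not depend on $X$, the lemma gives $|u-1|\le2N$. Thus $H_N(a)\le2N+1$.

For the second upper bound in (4) we may assume that the $z_j$ are distinct. We regard (12) as a Schlesinger transformation [20] of the system (10). Put $\Xi=(\xi(z_1),\dots,\xi(z_N))$ and $Z=\operatorname{diag}(z_j)$. The Darboux matrix

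$$
\mathcal D(z)=I-i\,\Xi K^{-1}(z-Z^\dagger)^{-1}\Xi^\dagger
$$

has the standard properties

$$
\mathcal D(\bar z)^\dagger\mathcal D(z)=I,\qquad \mathcal D(z_j)\xi(z_j)=0,\qquad
\det\mathcal D=b(z):=\prod_j\frac{z-z_j}{z-\bar z_j}.
$$

On the real axis $|\xi|$ is constant. Letting $z\to+\infty$ in (13) gives $|\xi|^2=|\xi^-|^2=e^{\pi a^2/2}$ there. The Wronskian is also constant, and letting $z\to i\infty$ gives $\det(\xi^-,\xi)=e^{-\pi a^2/2}$. Moreover, by (13) the product $|\xi||\xi^-|$ is bounded in $\mathbb C_+$.

The matrix $\Psi=(\mathcal D\xi^-,\,b^{-1}\mathcal D\xi)$ is therefore holomorphic in the closed upper half-plane, with determinant $e^{-\pi a^2/2}$. Consider the rank-one projector

$$
P=\Psi\operatorname{diag}(0,1)\Psi^{-1}.
$$

Its norm is the product of the lengths of the columns of $\Psi$, divided by $\det\Psi$. So $P$ is bounded and holomorphic, with $\|P\|=e^{\pi a^2}$ on the real axis. By the Phragmén–Lindelöf principle, $\|P\|\le e^{\pi a^2}$ throughout $\mathbb C_+$.

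Now consider

$$
\mathcal A_N=\mathcal D\mathcal A\mathcal D^{-1}+\mathcal D'\mathcal D^{-1}=\Psi'\Psi^{-1}+(b'/b)P.
$$

The first expression shows that $\mathcal A_N$ is rational and satisfies $\mathcal A_N(\bar z)^\dagger=-\mathcal A_N(z)$. It also gives the polynomial part of $\mathcal A_N$. The second expression gives the poles in $\mathbb C_+$. Together they yield

$$
\mathcal A_N=\begin{pmatrix}-iz/2&aU\\-a\bar U&iz/2\end{pmatrix}
+\sum_j\left[\frac{P(z_j)}{z-z_j}-\frac{P(z_j)^\dagger}{z-\bar z_j}\right]. \tag{19}
$$

Since $\mathcal D^{-1}\mathcal D'=O(z^{-2})$, we have

$$
\det\mathcal A_N=\det(\mathcal A+\mathcal D^{-1}\mathcal D')=\tfrac14z^2+a^2+O(z^{-1}).
$$

Comparison with the constant term obtained from (19) gives the exact identity

$$
a^2|U|^2=a^2+\sum_{j=1}^N\operatorname{Im}\operatorname{tr}\big[\sigma_3P(z_j)\big]. \tag{20}
$$

As $P$ has rank one, $|\operatorname{tr}\sigma_3P|\le\|P\|$. Hence $|U|^2\le1+Na^{-2}e^{\pi a^2}$, as claimed.

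To see that the order $\sqrt N$ is attained, fix $0<\rho<r$ and choose distinct $z_j\in\mathbb C_+$ with $m(z_j)=\rho$. Take $\lambda_j=z_j/2$ and evaluate at $(X,T)=(0,1)$. The rows of $\Phi$ are then proportional, and (9) gives the exact value

$$
U=1+\frac{2\rho}{a(1+\rho^2)}\sum_j\operatorname{Im}z_j. \tag{21}
$$

Such points exist. For large $n$, let $z_n^0<0$ solve $\omega(z^0_n)=2\pi n$, so that $z_n^0\sim-\sqrt{4\pi n}$. By (13),

$$
m(z_n^0+y/z_n^0)\to re^{-iy}
$$

locally uniformly for $\operatorname{Im}y<0$. Hurwitz's theorem supplies roots of $m=\rho$ with $y\to-i\ln(r/\rho)$. They are distinct for large $n$, and their imaginary parts are asymptotic to $\ln(r/\rho)/\sqrt{4\pi n}$.

Inserting $N$ consecutive roots, from a fixed large index onward, in (21) gives

$$
\liminf_{N\to\infty}\frac{H_N(a)}{\sqrt N}\ge\frac{2\rho\ln(r/\rho)}{\sqrt\pi\,a\,(1+\rho^2)}>0. \tag{22}
$$

*Rational rogue waves as the limit of weak chirp*— The rational hierarchy is obtained from (8) with $q=e^{iT}$ and $\lambda_1=\dots=\lambda_N=i$ [3,5]. Its parameters are contained in the initial value $\phi(0,0;\lambda)=p(\lambda)$, which is holomorphic and nonzero near $\lambda=i$. Call the resulting solution $q^{\rm rat}$. To prove (C), we find $\lambda_j(a)\to i$ such that

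$$
q_N(X,a^2+T)\to q^{\rm rat}(X,T)\qquad(a\to\infty)
$$

locally uniformly.

At the point $(X,T)=(0,a^2)$ we have $\Theta=0$ and $z=2a\lambda$. By (10), the function $m_a(\lambda)=m(2a\lambda)$ satisfies

$$
\frac1{2a^2}\,\frac{dm_a}{d\lambda}=1-2i\lambda m_a+m_a^2. \tag{23}
$$

Choose a constant vector $p_0$ that is linearly independent of $p(i)$. Near $\lambda=i$, write $\xi(2a\lambda)=c_1p(\lambda)+c_2p_0$ and set $k_a=c_2/c_1$.

We claim that, for each small $\epsilon>0$ and all large $a$, one of the three equations $k_a=0$, $k_a=\epsilon$, $k_a=-\epsilon$ has at least $N$ distinct roots in $|\lambda-i|<\epsilon$.

Suppose not. Along a sequence $a\to\infty$ there are then fewer than $3N$ roots in total, and we may assume that they converge. On some annulus centred at $i$, the functions $k_a$ eventually omit three values. By Montel's theorem a subsequence converges there, locally uniformly in the spherical metric.

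The function $m_a$ is a Möbius transform of $k_a$, with holomorphic coefficients that do not depend on $a$. So it converges as well. The limit is not identically $\infty$: the function $1/m_a$ obeys (23) with the left side negated, and that equation rules out $1/m_a\to0$. The limit is therefore meromorphic, and by (23) it satisfies

$$
(m_\infty-i\lambda)^2=-(1+\lambda^2).
$$

This is impossible on an annulus around the simple zero $\lambda=i$. The claim follows.

Now let $\epsilon=\epsilon(a)\to0$ slowly, and take these $N$ roots as the $\lambda_j(a)$. Then $\xi(2a\lambda_j)$ is parallel to $p(\lambda_j)+\epsilon'p_0$, with a common value $\epsilon'\in\{0,\pm\epsilon\}$. The rogon is therefore also given by (8), applied to the solution $\tilde\phi$ of (7) for $q_0$ with

$$
\tilde\phi(0,a^2;\lambda)=p(\lambda)+\epsilon'p_0 .
$$

We have $q_0(X,a^2+T)\to e^{iT}$ locally uniformly, together with its derivatives. Hence $\tilde\phi(X,a^2+T;\lambda)\to\phi(X,T;\lambda)$ locally uniformly in $(X,T)$, and uniformly for $\lambda$ in a fixed disc about $i$. The divided differences converge too, and continuity of (8) proves (C).

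For $p=(1,1)^{\mathsf T}$, identity (9) gives $q^{\rm rat}(0,0)=2N+1$. Thus $H_N(a)\to2N+1$, which completes (B). It also shows that the constant in (18) is sharp.

*Interaction of rogons*— The map $\lambda\mapsto z$ is a hyperbolic isometry of $\mathbb C_+$, so (D) is a statement about $U$. If it fails, it fails along a sequence of configurations with a fixed grouping in which the distances between the groups tend to infinity. By continuity we may take the points distinct. After passing to a subsequence, each $z_j$ is of one of three types:

- Type I: $z_j$ converges in $\mathbb C_+$.
- Type II: $|z_j|\to\infty$ and $\inf\operatorname{Im}z_j>0$.
- Type III: $\operatorname{Im}z_j\to0$.

We show that

$$
U(z_1,\dots,z_N)=U(z_j\text{ of type I})\prod_{\text{type II}}\frac{\bar z_j}{z_j}+o(1), \tag{24}
$$

where $U=1$ for the empty set. All points of type I lie in one group, and $U$ is bounded. Applying (24) to the whole set and to each group then gives the required contradiction.

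Perform the one-fold steps in the order I, II, III. Let $\xi$, $m$ and $U$ now denote the current quantities. For a step at $z_*$, let $\eta=\operatorname{Im}z_*$ and let $\Pi$ be the orthogonal projector onto $\xi(z_*)$. The step is

$$
\tilde\xi(z)=\Big[I+\frac{2i\eta}{z-z_*}(I-\Pi)\Big]\xi(z),\qquad
\tilde U=U+\frac{2\eta}a\,\Pi_{12}. \tag{25}
$$

Steps of type III change $U$ by $o(1)$. During the other steps we maintain the following property: for every $c>0$ and every sequence $L_n\to\infty$,

$$
E(z):=z\,m(z)+iaU\to0\quad\text{uniformly on }\{\operatorname{Im}z\ge c,\ |z|\ge L_n\}. \tag{26}
$$

It holds initially by (14). A step of type I gives $z\tilde m=zm-2i\eta\Pi_{12}+O(z^{-1})$, and so preserves (26).

For a step of type II, put $m_*=m(z_*)$. By (26), $m_*=(-iaU+o(1))/z_*$. Since $\Pi_{12}=m_*/(1+|m_*|^2)$, we get

$$
\tilde U=U\,\bar z_*/z_*+o(1),
$$

which is the factor in (24). It remains to check (26) after this step. From (25),

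$$
\tilde m=\frac{w+|m_*|^2m}{1+\bar m_*(m+m_*-w)},\qquad
w=\frac{(z-\bar z_*)m-2i\eta\,m_*}{z-z_*}.
$$

Substituting $m=(E-iaU)/z$, we find

$$
zw=-iaU\,\frac{\bar z_*}{z_*}+E_1,\qquad
E_1=\frac{(z-\bar z_*)E(z)-2i\eta\,(z/z_*)E(z_*)}{z-z_*}.
$$

For $|z-z_*|\ge\eta/2$ we have $|E_1|\le5|E(z)|+6|E(z_*)|$. The disc $|z-z_*|\le\eta/2$ lies in a region of the form (26), and $E_1$ is holomorphic on it. By the maximum principle, $E_1\to0$ on this disc as well.

Hence $w$, $m$ and $m_*$ all tend to zero, and $z\tilde m=-ia\tilde U+o(1)$ uniformly. This proves (26), (24) and (D).

For $c>0$ and real $c'$, the replacement $\lambda_j\mapsto c\lambda_j+c'$ turns $u(X,T)$ into $u(c(X+2c'T),c^2T)$. It can move a rogon to any point of the half-plane. In example i), multiplying the $\lambda_j$ by $e^{-\kappa t_0}$ simply delays the rogon by $t_0$. By (D), any finite list of rogons can therefore be made to occur at arbitrary, sufficiently separated times, each keeping its intensity profile. In particular, a second-order solution can consist of two first-order ones. The second-order rational RW splits into three [3].

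In conclusion, every uniform background of the class (5) carries exact rogons of every order. The plane-wave case was known. The chirped cases are given by (12), and they contain the rational solutions as limits. Any nonzero chirp changes the growth of the maximal height from $2N+1$ to order $\sqrt N$. The inequality (18) does not use the form of the background, so it applies to other bounded backgrounds too. We have not determined the best constant in the square-root law. Stability, and coefficients outside the class (5), are not treated here.
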